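\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SOr}{\mathrm{SO}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\ind}{\operatorname{ind}}

\title[Odd-dimensional Besse orbifolds, a short proof]
{A short proof that odd-dimensional Besse orbifolds are covered by spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amann, Lange and Radeschi proved that an odd-dimensional orbifold all of whose geodesics are closed is a finite quotient of a topological sphere. We give a short proof of their theorem. The main new ingredient is a count of Euler characteristics, which excludes torsion in the homology of the loop space and replaces the analysis of the Bockstein spectral sequence. The case of manifolds is obtained along the way rather than assumed.
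\end{abstract}

\maketitle

\section{Introduction}

A classical problem in Riemannian geometry asks which spaces carry a metric all of whose geodesics are closed. Such metrics, and the spaces endowed with them, are called \emph{Besse}, after the monograph \cite{Besse}. For manifolds the basic topological restriction comes from the work of Bott, Samelson and McCleary \cite{Bott,Sam,McC}.

\begin{thm}[Bott--Samelson--McCleary]\label{T:BSM}
A simply connected Besse manifold has the integral cohomology ring of a compact rank one symmetric space.
\end{thm}

Among orbifolds there are many more examples. Weighted projective spaces are Besse \cite{GUW}, and most of them are not covered by any manifold. They all have even dimension, and Amann, Lange and Radeschi \cite{ALR} showed that this is no accident.

\begin{maintheorem}[Amann--Lange--Radeschi]\label{T:main}
Let $\Orb$ be a Besse orbifold of odd dimension $n$. Then $\Orb=(M,g)/\Gamma$, where $(M,g)$ is a Besse manifold homeomorphic to $\Ss^n$ and $\Gamma$ is a finite group of isometries. If in addition $n\neq 3$ and some involution in $\Gamma$ has no fixed point, then $(M,g)$ is a round sphere and $\Gamma\subset \Or(n+1)$.
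\end{maintheorem}

The heart of their proof is a computation of the mod $p$ cohomology of the orbifold loop space. It runs through the Bockstein spectral sequence, Browder's spectral sequences of biprimitive Hopf algebras \cite{Bro} and McCleary's infinite implications \cite{McC}. The proof also requires reworking Wadsley's argument for orbifolds, a cohomological characterization of manifolds among orbifolds, and in the end Theorem \ref{T:BSM}. Lange and Radeschi \cite{LR} later condensed the characterization, and showed that an $(n-1)$-connected orbifold of odd dimension $n$ is a manifold. This shortens the last step, but still needs the mod $p$ computation as input. We know of no earlier simplification of that computation.

In this note we prove Theorem \ref{T:main} without any of these tools. In particular, we obtain a new proof of Theorem \ref{T:BSM} in odd dimensions. As in \cite{ALR}, the last sentence of Theorem \ref{T:main} follows from the preceding one by a theorem of Lin and Schmidt on manifolds \cite{LS}.

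\subsection{Outline of the proof, and organization of the note}

We keep the starting point of \cite{ALR}. By Morse theory, the loop space $\Omega B\Orb$ of the classifying space of a Besse orbifold has a CW model with a bounded number of cells in each dimension. If $\Orb$ is simply connected and $n$ is odd, then $\Omega B\Orb$ has the rational cohomology of $\Omega\Ss^n$. From there we reach integral coefficients in one step.

\begin{thm}\label{T:torsion}
Let $Y$ be a path connected H-space which is weakly equivalent to a CW-complex with at most $N$ cells in each dimension. If $H^*(Y;\Q)$ is infinite dimensional and concentrated in even degrees, then $H_*(Y;\Z)$ is torsion free.
\end{thm}

The reason is as follows. Up to an error of at most $N$, the truncated Euler characteristics of $Y$ do not depend on the field of coefficients, and over $\Q$ they tend to infinity. On the other hand, a mod $p$ class of odd degree would make the Poincar\'e series divisible by some $1+t^a$ with $a$ odd, and this would keep them bounded.

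Section \ref{S:prelim} fixes notation and states the classical results we use. In Section \ref{S:recognition} we detect singular points by Chern classes. In Section \ref{S:Morse} we obtain a common period from the manifold version of Wadsley's theorem, and count cells. Section \ref{S:Q} treats rational coefficients, Section \ref{S:Zp} contains the proof of Theorem \ref{T:torsion}, and Section \ref{S:proof} that of Theorem \ref{T:main}. Sources of ideas are named where they occur; no result of \cite{ALR} or \cite{LR} is used.

\section{Preliminaries}\label{S:prelim}

\subsection{Riemannian orbifolds}

For the standard facts in this and the next subsection see \cite{AdLR,La}. Orbifolds are connected and effective. Their \emph{regular} points, those with trivial local group, form an open, dense and connected subset, which is a manifold. An orbifold $\Orb$ is the quotient of its universal cover $\tilde\Orb$ by an isometric action of $\pi_1^\orb(\Orb)$, and it is \emph{simply connected} if this group is trivial. Simply connected orbifolds are orientable, and the local groups of an orientable $n$-orbifold lie in $\SOr(n)$.

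A \emph{geodesic} is a curve with local geodesic lifts to the charts $\tilde U\to\tilde U/\Gamma_U$, and $\Orb$ is \emph{Besse} if every geodesic extends to a periodic geodesic $\R\to\Orb$. The unit tangent bundle $T^1\Orb$ is an orbifold with charts $T^1\tilde U/\Gamma_U$, connected if $n\geq2$. The germs of two lifts of a geodesic differ by an element of $\Gamma_U$, so a unit speed geodesic has a well defined velocity in $T^1\Orb$. Hence all orbits of the geodesic flow of a Besse orbifold are periodic.

\subsection{Frame bundle and classifying space}

Put $G=\Or(n)$. The orthonormal frame bundle $F\Orb$ is a manifold on which $G$ acts, with quotient map $\pi:F\Orb\to\Orb$ and with the local groups as isotropy groups. We give it a $G$-invariant metric for which $\pi$ is a Riemannian submersion in charts. A geodesic that starts perpendicularly to an orbit then projects to a geodesic of the same speed.

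The \emph{classifying space} $B\Orb=(F\Orb\times EG)/G$ is path connected, with fundamental group $\pi_1^\orb(\Orb)$. The projection $B\Orb\to\Orb$ is an isomorphism in rational cohomology, and a homotopy equivalence if $\Orb$ is a manifold. For compact orientable $\Orb$, rational Poincar\'e duality \cite{Sat} therefore gives
\begin{equation}\label{E:top}
H^n(B\Orb;\Q)\neq0,\qquad H^i(B\Orb;\Q)=0\quad\text{for } i>n.
\end{equation}

\subsection{Geodesics on manifolds}

In the first of the next two results, neither compactness nor completeness is assumed.

\begin{thm}[Wadsley \cite{Wad}, cf.\ {\cite[Appendix A]{Besse}}]\label{T:Wadsley}
If all orbits of a smooth flow on a Riemannian manifold are nonconstant closed geodesics, then they are the orbits of a smooth $\Ss^1$-action.
\end{thm}

The second combines the fundamental theorem of Morse theory with the index theorem, for paths starting on a submanifold; see \cite[\S\S15--17]{Mil}, \cite{BS} and \cite[Chapter 11]{BC}.

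\begin{thm}[Morse]\label{T:Morse}
Let $K$ be a closed submanifold of a closed Riemannian manifold $F$, and let $z\in F\setminus K$ be a regular value of the normal exponential map $\exp^\perp:\nu K\to F$. The space of paths from $K$ to $z$ is homotopy equivalent to a CW-complex with one cell for each $v\in(\exp^\perp)^{-1}(z)$, of dimension
\[
\ind(v)=\sum_{0<s<1}\dim\ker d_{sv}\exp^\perp<\infty .
\]
\end{thm}

\subsection{Minimal models and Hopf algebras}

We write $\Lambda V$ for the free graded commutative algebra on a graded rational vector space $V$.

\begin{thm}[Sullivan, cf.\ {\cite[\S\S12, 15, 16]{FHT}}]\label{T:Sullivan}
Let $X$ be a simply connected space with finite rational Betti numbers. There is a differential graded algebra $(\Lambda V,d)$ with cohomology $H^*(X;\Q)$, such that $V=V^{\geq2}$ has finite type and $dV\subset\Lambda^{\geq2}V$. Moreover, $H^*(\Omega X;\Q)\cong\Lambda\overline V$, where $\overline V{}^{\,i}=V^{i+1}$.
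\end{thm}

\begin{thm}[Borel, cf.\ {\cite[7.8 and 7.11]{MM}}]\label{T:Borel}
Let $p$ be a prime and $Y$ a path connected H-space with finite mod $p$ Betti numbers. Then $H^*(Y;\Z_p)$ is a tensor product of algebras with one generator. A factor whose generator $x$ has odd degree is $\Z_p[x]/(x^2)$ if $p$ is odd, and $\Z_2[x]$ or $\Z_2[x]/(x^{2^r})$ with $r\geq1$ if $p=2$.
\end{thm}

\section{A condition for an odd-dimensional orbifold to be a manifold}\label{S:recognition}

We restrict characteristic classes to a cyclic subgroup of a local group. This is done for Stiefel--Whitney classes and groups of order two in \cite[Lemma 3.2]{LW} and \cite[Section 4]{LR}. Chern classes handle all primes at once.

\begin{lem}\label{L:manifold}
Let $\Orb$ be an orientable orbifold of odd dimension $n$, such that $H^{2k}(B\Orb;\Z)=0$ for $1\leq k\leq n-1$. Then $\Orb$ is a manifold.
\end{lem}

\begin{proof}
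Otherwise some subgroup $C\subset\SOr(n)$ of prime order $p$ fixes a frame $z\in F\Orb$. Consider the map $j:BC=EG/C\to B\Orb$, $[e]\mapsto[z,e]$, and the vector bundle $\xi=(F\Orb\times EG)\times_G\Co^n$ over $B\Orb$. The pullback $j^*\xi=EG\times_C\Co^n$ is a sum of $n$ line bundles, given by characters of $C$. Let $k$ be the number of nontrivial ones. Then $1\leq k\leq n-1$, because a generator of $C$ is not the identity and, $n$ being odd, has the eigenvalue $1$.

In $H^*(BC;\Z)=\Z[u]/(pu)$ the nontrivial characters have first Chern classes $a_1u,\ldots,a_ku$, with all $a_i$ prime to $p$. Thus $j^*c_k(\xi)=a_1\cdots a_k\,u^k\neq0$, which contradicts $H^{2k}(B\Orb;\Z)=0$.
\end{proof}

\section{A common period, and Morse theory}\label{S:Morse}

In this section $\Orb$ is a Besse orbifold of any dimension $n\geq2$. Our aim is the following statement.

\begin{prp}\label{P:cells}
There is a number $N$ such that $\Omega B\Orb$ is weakly equivalent to a CW-complex with at most $N$ cells in each dimension.
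\end{prp}

\subsection{The common period}

Since Theorem \ref{T:Wadsley} holds on open manifolds, we may simply discard the singular set.

\begin{lem}\label{L:period}
The unit speed geodesics of $\Orb$ have a common period $L>0$, and $\Orb$ is compact.
\end{lem}

\begin{proof}
Let $W$ be the regular part of $T^1\Orb$, a connected manifold. In each chart the geodesic flow $\phi_t$ commutes with the finite group, so it preserves $W$. Its orbits are closed unit speed geodesics of the Sasaki metric \cite[1.K]{Besse}. By Theorem \ref{T:Wadsley} they are the orbits of a smooth $\Ss^1$-action on $W$. The loops $\theta\mapsto e^{i\theta}\cdot w$ are reparametrized closed geodesics depending smoothly on $w\in W$, so by the first variation formula they all have the same length $L$. Hence $\phi_L$ is the identity on $W$, and by density on $T^1\Orb$.

Shortest paths in $\Orb$ are geodesics, so they can be extended and have length less than $L$. By the Hopf--Rinow theorem for locally compact length spaces \cite[Theorem 2.5.28]{BBI}, $\Orb$ is compact.
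\end{proof}

\subsection{Counting cells}

The count goes back to the manifold case \cite[7.41--7.42]{Besse}. The description of $\Omega B\Orb$ by paths in the frame bundle is taken from \cite{ALR}, cf.\ also \cite{GH}. We need only that the index increases with each period, which spares us orbifold Jacobi fields and any computation of indices.

\begin{proof}[Proof of Proposition \ref{P:cells}]
By Lemma \ref{L:period} the manifold $F\Orb$ is closed. Fix a frame $z_0$ over a regular point, and let $K=Gz_0$. By Sard's theorem, $\exp^\perp:\nu K\to F\Orb$ has a regular value $z\notin K$ which also lies over a regular point.

The space $P$ of paths from $K$ to $z$ is the homotopy fiber of the inclusion $K\subset F\Orb$. Under the equivalence $F\Orb\times EG\simeq F\Orb$, this inclusion corresponds to that of a fiber of the principal bundle
\[
G\to F\Orb\times EG\to B\Orb .
\]
So $P$ is weakly equivalent to $\Omega B\Orb$ \cite[Section 4.3]{Hat}. By Theorem \ref{T:Morse} its cells correspond to the vectors in $(\exp^\perp)^{-1}(z)$. This set is closed and discrete, and thus contains only finitely many vectors of norm at most $L$. Since $z_0$ and $z$ have trivial isotropy, moving foot points to $z_0$ by the $G$-action identifies it, preserving norm and index, with
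\[
S=\{v\in\nu_{z_0}K\mid \pi(\exp^\perp v)=\pi(z)\}.
\]
Let $t_1u_1,\ldots,t_Nu_N$ be the elements of $S$ of norm at most $L$, where $|u_j|=1$ and $0<t_j\leq L$. For every unit vector $u\in\nu K$ the geodesic $t\mapsto\pi(\exp^\perp tu)$ has period $L$. Therefore $S$ consists of the vectors
\[
v_{j,m}=(t_j+mL)\,u_j,\qquad 1\leq j\leq N,\quad m=0,1,2,\ldots
\]
For the same reason, $\exp^\perp$ maps the hypersurface $\{|v|=(m+1)L\}$ of $\nu K$ into $K$, which has codimension $n\geq2$. Hence $\exp^\perp$ is singular at each point of this hypersurface, in particular at $(m+1)Lu_j$, and so
\[
\ind(v_{j,m+1})>\ind(v_{j,m}).
\]
Thus each $j$ contributes at most one cell in each dimension.
\end{proof}

\begin{cor}\label{C:cover}
The group $\pi_1^\orb(\Orb)$ is finite, and $\tilde\Orb$ is Besse.
\end{cor}

\begin{proof}
The set $\pi_1^\orb(\Orb)=\pi_0(\Omega B\Orb)$ has at most $N$ elements. So the fibers of $T^1\tilde\Orb\to T^1\Orb$ are finite, and the time $L$ map of the geodesic flow of $\tilde\Orb$ permutes each of them.
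\end{proof}

\section{The rational cohomology of $\Omega B\Orb$}\label{S:Q}

The next statement also appears in \cite{ALR}, and the use of minimal models for it goes back to \cite{VS}. In odd dimensions a direct argument suffices.

\begin{prp}\label{P:rational}
Let $\Orb$ be a simply connected Besse orbifold of odd dimension $n\geq3$. Then $H^*(\Omega B\Orb;\Q)$ is a polynomial algebra on one generator of degree $n-1$.
\end{prp}

\begin{proof}
Let $(\Lambda V,d)$ be the model of $B\Orb$ from Theorem \ref{T:Sullivan}. By Proposition \ref{P:cells} the Betti numbers of $\Omega B\Orb$ are bounded, so $\Lambda\overline V$ contains no polynomial algebra on two generators. This means $\dim V^{\mathrm{odd}}\leq1$. By \eqref{E:top} there is cohomology in odd degree, so $V^{\mathrm{odd}}$ is spanned by one element $x$, of degree at least $3$. The even part of $\Lambda V$ is then the polynomial ring $R=\Q[V^{\mathrm{even}}]$, and the odd part is $xR$.

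For $r\in R$ we have $dr\in xR$, and hence $d(xr)=(dx)\,r$. Since there is a nonzero cocycle of odd degree and $R$ is a domain, $dx=0$. So $d$ vanishes on $xR$, and no nonzero element of $R$ is exact.

Suppose that $V^{\mathrm{even}}\neq0$, and let $y$ be a nonzero element of lowest degree in it. Write $dy=xr$. Then $r\in R$ has degree $\deg y+1-\deg x<\deg y$, so it is a constant, and $dV\subset\Lambda^{\geq2}V$ forces $r=0$. The powers of $y$ now give nonzero classes in arbitrarily high degrees, contradicting \eqref{E:top}. Hence $V=\Q x$, and $\deg x=n$ by \eqref{E:top}.
\end{proof}

\section{Excluding torsion, by Euler characteristics}\label{S:Zp}

The growth of truncated Euler characteristics is a familiar tool in the theory of closed geodesics, see for instance \cite{Rad}. Here we use it to compare fields of coefficients.

\begin{proof}[Proof of Theorem \ref{T:torsion}]
For a field $\F$ put
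\[
b_i(\F)=\dim H^i(Y;\F)\leq N,\qquad \chi_k(\F)=\sum_{i=0}^k(-1)^ib_i(\F).
\]
Let $c_i\leq N$ be the number of $i$-cells, and $r_i(\F)$ the rank of the cellular boundary map from degree $i$ to degree $i-1$. From $c_i=b_i(\F)+r_i(\F)+r_{i+1}(\F)$ we get
\[
\chi_k(\F)=\sum_{i=0}^k(-1)^ic_i-(-1)^kr_{k+1}(\F),\qquad 0\leq r_{k+1}(\F)\leq N.
\]
Thus $|\chi_k(\Z_p)-\chi_k(\Q)|\leq N$ for every prime $p$. By assumption $\chi_k(\Q)\to\infty$, and so
\begin{equation}\label{E:growth}
\chi_k(\Z_p)\to\infty\qquad\text{as }k\to\infty.
\end{equation}

Suppose that $H^*(Y;\Z_p)$ is nonzero in some odd degree. Then one of the factors in Theorem \ref{T:Borel} has a generator of odd degree $a$. The Poincar\'e series $1+t^a+t^{2a}+\cdots$ of this factor has an even or infinite number of terms, so it is $1+t^a$ times a series with nonnegative coefficients. The same then holds for the Poincar\'e series of $H^*(Y;\Z_p)$. In other words,
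\[
b_i(\Z_p)=q_i+q_{i-a}
\]
for integers $q_i\geq0$, with $q_i=0$ for $i<0$. In particular $q_i\leq N$. Since $a$ is odd, the alternating sum telescopes:
\[
|\chi_k(\Z_p)|=\Big|\sum_{k-a<i\leq k}(-1)^iq_i\Big|\leq aN .
\]
This contradicts \eqref{E:growth}, so $H^*(Y;\Z_p)$ is concentrated in even degrees.

Finally, $H_i(Y;\Z)$ is finitely generated. If it had $p$-torsion, both $H^i(Y;\Z_p)$ and $H^{i+1}(Y;\Z_p)$ would be nonzero, and one of these degrees is odd.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

If $n=1$, then $\Orb$ is the image of a single closed geodesic. It is therefore a circle or the quotient of a circle by a reflection, and all claims hold.

Let $n\geq3$. By Corollary \ref{C:cover} we have $\Orb=\tilde\Orb/\Gamma$, where $\Gamma$ is a finite group of isometries and $\tilde\Orb$ is a simply connected Besse orbifold. Put $X=B\tilde\Orb$. Propositions \ref{P:cells} and \ref{P:rational} show that Theorem \ref{T:torsion} applies to $\Omega X$, and hence
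\[
H_i(\Omega X;\Z)\cong
\begin{cases}
\Z&\text{if } n-1 \text{ divides } i,\\
0&\text{otherwise.}
\end{cases}
\]
These are also the homology groups of $\Omega\Ss^n$. The group $\pi_1(\Omega X)$ is abelian, so by the Hurewicz theorem $\Omega X$ is $(n-2)$-connected with $\pi_{n-1}(\Omega X)\cong\Z$. Thus $X$ is $(n-1)$-connected with $\pi_n(X)\cong\Z$.

Let $f:\Ss^n\to X$ be a generator. Then $\Omega f$ is an isomorphism on $H_{n-1}$, and therefore on $H_i$ for all $i\leq2n-3$. By Whitehead's theorem $\Omega f$ is $(2n-3)$-connected, so $f$ is $(2n-2)$-connected. It follows that $f^*:H^i(X;\Z)\to H^i(\Ss^n;\Z)$ is injective for $i\leq2n-2$. As $n$ is odd,
\[
H^{2k}(X;\Z)=0\qquad\text{for }1\leq k\leq n-1 .
\]
By Lemma \ref{L:manifold}, $\tilde\Orb$ is a Besse manifold $(M,g)$. It is closed, and it is $(n-1)$-connected because $M\simeq X$. So $M$ is a homotopy sphere, and it is homeomorphic to $\Ss^n$ by the solution of the Poincar\'e conjecture (Smale for $n\geq5$, Perelman for $n=3$).

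For the last assertion let $n\geq5$, and let $\sigma\in\Gamma$ be an involution without fixed points. By Lin--Schmidt \cite[Theorem 2]{LS}, a Besse manifold of dimension at least $4$ which is doubly covered by a topological sphere has constant sectional curvature. This applies to $M/\langle\sigma\rangle$. Hence the closed, simply connected manifold $(M,g)$ is a round sphere, and $\Gamma$ is contained in its isometry group $\Or(n+1)$. \qed

\end{document}
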